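# Exact-size Sampling of Graphs on Surfaces in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed closed surface, orientable or not, we generate a uniformly random labelled graph with exactly $n$ vertices that embeds in the surface, in expected time $O(n)$. These classes are not subcritical, so the linear time samplers for enriched trees do not apply. Even for the sphere, the best published bound is Fusy's $O(n^2)$. We represent a graph as an irreducible map, its core, whose vertices and edges carry planar graphs. The core is extracted from a random map, its size is matched to heavy-tailed decorations drawn in advance, and one decoration of size about $n^{2/3}$ makes up the difference to $n$. The output is exactly uniform, although the algorithm counts neither the graphs nor the cores on the surface.

## 1. Introduction and Main Results

An *exact-size sampler* for a combinatorial class receives an integer $n$ and returns a uniformly random object of size $n$. The two classical general methods do not achieve this in linear time. The recursive method [NW] needs tables of counting sequences. Boltzmann samplers [DFLS] produce objects of random size, and hitting $n$ by rejection typically takes quadratic time.

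Devroye [Dev] found a linear time sampler for size-conditioned Bienaymé–Galton–Watson trees. Panagiotou, Ramzews and Stufler [PRS] combined it with Boltzmann sampling to treat enriched trees, including outerplanar and series-parallel graphs. Linear time has also been reached for context-free structures [Spo, BD] and Pólya trees [Stu]. All these objects are tree-like. In [PRS] this is expressed by a subcriticality assumption, under which the decorations typically have at most logarithmic size.

The most prominent class violating this assumption is that of planar graphs, whose typical members have a 3-connected component of linear size. A Markov chain for this class was proposed in [DVW], and the first polynomial time exact sampler was given in [BGK]. Fusy [Fus] reached linear time for approximate size and quadratic time for exact size. For critical compositions of planar map families, Fusy and Pivoteau [FP] recently obtained linear time generators at total variation distance of order $n^{-1/3}$ from uniform. On the other surfaces the asymptotic enumeration is known [CFGMN, BG], but we are not aware of a published sampler with a comparable running time.

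There are three obstacles.

1. Outside the sphere, even 3-connected graphs may have many embeddings. For this reason [CFGMN] works with approximate counting series, which do not yield an exact sampler.
2. The highly connected part of a graph can be extracted from a random map, as in [Sch, BFSS], but its size is then controlled only up to an error of order $n^{2/3}$.
3. The planar graphs attached to this part have heavy-tailed sizes, whose sum also fluctuates by $n^{2/3}$.

We overcome the first by generating a redundant family of representations and keeping only canonical ones. For the other two, we draw the decorations *before* the core. This tells us which cores are needed, up to the very error with which cores can be produced. The largest vertex decoration then absorbs the remaining difference.

### 1.1. Main result: linear-time sampling of graphs on surfaces

We use the RAM model with real numbers, as in [Dev, PRS]. Arithmetic operations, square roots, comparisons and uniform variates cost one step, as does rounding a number of polynomial size. The program may contain finitely many real constants. We make no claim about bit complexity. Graphs are simple and have vertex set $[n]$.

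**Theorem 1.1.** *Let $S$ be a fixed closed surface. A uniformly random graph on $[n]$ that embeds in $S$ can be generated in expected time $O(n)$. The same holds for connected graphs.*

We deduce this from a result on decorated maps. Let $g=2-\chi(S)$ be the Euler genus of $S$, and put
$$\alpha=\alpha(S)=\frac12+\frac{5g}{4}.$$

A *marked map* is a map on $S$ with four distinct numbered edges, rooted at a flag of the first. The faces of its radial quadrangulation correspond to its edges. Puncture the four marked faces and lift the quadrangulation to the universal cover. The marked map is a *core* if the lift has no 2-cycle and each of its 4-cycles bounds a face.

Without marks, these are the near-irreducible quadrangulations of [BGRW, CFGMN]. The marks make $\alpha$ positive on every surface, which allows us to treat all surfaces in the same way.

Let $\mathcal A,\mathcal B$ be labelled classes. An *enriched core* of size $n$ is a core with at least two vertices, with an $\mathcal A$-object on each vertex and a $\mathcal B$-object on each unmarked edge, such that the label sets partition $[n]$. For $s>0$ let
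$$x(s)=\frac{s^3(2+s)}{1+2s},\qquad y(s)=\frac{3}{4s(2+s)}. \tag{1.1}$$
Given $\rho>0$, the Boltzmann variable $\Gamma\mathcal A$ takes the value $A$ with probability $\rho^{|A|}/(|A|!\,\mathcal A(\rho))$, and $\Gamma\mathcal B$ is defined likewise. We write $p_t=\mathbb P(|\Gamma\mathcal A|=t)$.

**Definition 1.2.** The triple $(\mathcal A,\mathcal B,\rho)$ is *tame* if it has the following properties.

- **(A) Criticality.** For some $s_0>0$ we have $\mathcal A(\rho)=x_0:=x(s_0)$ and $\mathcal B(\rho)=y_0:=y(s_0)$.
- **(B) Tails.** We have $p_0=0$, and $p_tt^{5/2}$ lies between two positive constants for all $t\ge1$.
- **(C) Computability.** The numbers $p_1,\dots,p_t$ can be computed in $O(t^{5/4})$ steps.
- **(D) Boltzmann samplers.** Both $\Gamma\mathcal A$ and $\Gamma\mathcal B$ can be generated in finite expected time.

Our procedures are allowed to fail. A procedure *proposes* an object with probability $q$ if it returns that object with probability exactly $q$. If $q$ can be computed, one further coin flip lowers it to any computable $q'\le q$. We call this *thinning*. The letters $c,C$ denote positive constants that depend only on the surface and the classes, and may change from line to line.

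**Theorem 1.3.** *Let $(\mathcal A,\mathcal B,\rho)$ be tame. There is a procedure that proposes every enriched core of size $n$ on $S$ with the same probability*
$$c\,\frac{\rho^n}{n!\,n^{\alpha}}.$$
*It takes $O(n)$ expected steps, plus at most one call to a uniform sampler for $\mathcal A$-objects of a random size $t<n$. Setting $t=0$ when there is no call, we have $\mathbb E[t]=O(n^{2/3})$.*

For graphs, the call is answered by our own sampler for the sphere.

### 1.2. Plan of the paper

Section 2 presents the sampler, and Section 3 collects known facts. Section 4 proves Theorem 1.3. Section 5 applies it to graphs and proves Theorem 1.1.

## 2. The Sampler

Throughout, $v$ and $e$ denote the numbers of vertices and edges of a core. Lemma 4.1 shows that $e\le3v+3g+10$. Hence $e\le Lm$ whenever $v<2m$, where $L=3g+16$. All estimates involving $s$ are uniform for $s\in[s_0/2,2s_0]$.

The main subroutine produces cores with sizes in a prescribed window.

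**Lemma 2.1.** *Let $m\ge1$, $W\ge m^{2/3}$, $m\le v_*<2m$ and $4\le e_*\le Lm$. In expected time $O(m)$ we can propose every core with*
$$m\le v<2m,\qquad |v-v_*|\le6W,\qquad |e-e_*|\le6W$$
*with probability $c\,x(s)^vy(s)^e/(Wm^\alpha)$.*

Put $\phi_T=p_1+\dots+p_{2T-1}$. Differentiating (1.1) gives $x'>0$ and
$$\beta:=-\frac{(\log y)'(s_0)}{(\log x)'(s_0)}=\frac{1+2s_0}{3(1+s_0)}\in\Big(\frac13,\frac23\Big).$$
In the algorithm, $m$ is the scale of the core and $T$ is the scale of the largest vertex decoration. The integer $j$ records how far $v$ is from $\beta e$.

**Algorithm 2.2.** (Proposal of an enriched core of size $n$.)

1. Choose powers of two $m\in[2,n]$ and $T\in[1,n]$ with probability
$$\pi(m,T)=c\,(m/n)^{1/2}\min(z,z^{-3/2}),\qquad z=Tm^{-2/3}.$$
Choose an integer $j$ with $|j|\le Lm$ with probability $\nu(j)=c(1+|j|)^{-2}$. In both choices, fail with the leftover probability. Put $W=\max(T,m^{2/3})$.

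2. Draw independent copies $A_1,\dots,A_{2m}$ of $\Gamma\mathcal A$ conditioned on size less than $2T$, and independent copies $B_1,\dots,B_{Lm}$ of $\Gamma\mathcal B$. Put
$$t(v,e)=n-\sum_{i\le v-1}|A_i|-\sum_{i\le e-4}|B_i|.$$

3. Let $Z$ be the set of pairs $(v,e)$ with $m\le v<2m$, $4\le e\le Lm$ and
$$T\le t(v,e)<2T,\qquad jW\le v-\beta e<(j+1)W.$$
Fail if $Z$ is empty. Otherwise run Lemma 2.1 around a point $(v_*,e_*)\in Z$, with $s=s_0(1\pm\frac12m^{-1/2})$, taking the plus sign exactly when $j\ge0$. Fail unless the resulting core has $(v,e)\in Z$.

4. Draw a uniform $\mathcal A$-object of size $t=t(v,e)$ and place it on a uniformly chosen vertex. Place $A_1,\dots,A_{v-1}$ in order on the other vertices, and $B_1,\dots,B_{e-4}$ on the unmarked edges. Fail unless the chosen vertex is the first one whose decoration has maximal size. Distribute the labels $[n]$ uniformly at random.

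5. Return the enriched core with probability
$$c\cdot\frac{(m/n)^\alpha\,W\,v\,p_t\,\phi_T^{\,v-1}}{\pi(m,T)}\cdot\frac{x_0^vy_0^e}{\nu(j)\,x(s)^vy(s)^e}. \tag{2.1}$$

Forcing the last summand to complete a prescribed total is a device of probabilistic divide-and-conquer [AD]. Here the choice of that summand, and of its scale $T$, keeps (2.1) bounded.

## 3. Preliminaries

### 3.1. Maps

A *map* is a connected multigraph embedded in a closed surface so that all faces are discs. A *flag* is an edge with a choice of one end and one side. A map rooted at a flag has no nontrivial automorphism. A traversal from the root therefore fixes, in linear time, a canonical order of the vertices and edges and a canonical flag on each edge. We use these for all substitutions.

The *radial quadrangulation* has a black vertex for each vertex of the map, a white vertex for each face, and an edge for each corner. Its faces correspond to the edges of the map. The four sides of such a face correspond to the four flags of the edge.

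A *map network* is a rooted nonseparable planar map with at least two edges, whose root edge has been deleted. The ends of that edge are its *poles*. We use two standard correspondences; see [Tut] and [CFGMN, Sec. 3.2].

- Replacing an edge of a map by a map network amounts to filling the corresponding quadrangle with a quadrangulation without multiple edges.
- Inserting a rooted planar map into a corner amounts to opening the corresponding radial edge into a quadrangulated 2-gon. Inserting the one-vertex map changes nothing.

### 3.2. Critical weights

Put $\sigma=1+s+s^2$, $P=s^2/(2\sigma)$, $Q=1/(2\sigma)$, and
$$a=P(1-P-2Q)=\frac{s^3(2+s)}{4\sigma^2},\qquad b=Q(1-Q-2P)=\frac{1+2s}{4\sigma^2}.$$
The Jacobian of the system $P=a+P^2+2PQ$, $Q=b+Q^2+2PQ$ has spectral radius $2(P+Q+\sqrt{PQ})=1$ at this point. Thus $(P,Q)$ is its least positive solution.

Give a rooted planar map with $V$ vertices and $F$ faces the weight $a^{V-1}b^{F-1}$. By the classical enumeration of planar maps by vertices and faces (see [Arq]), the total weight, including the one-vertex map, is
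$$\mu=\frac{PQ(1-2P-2Q)}{ab}=\frac{4\sigma}{(2+s)(1+2s)}.$$
A *Boltzmann map* is a rooted planar map drawn in proportion to this weight.

Put $x=a/b$ and $\hat y=b\mu^2$. Let $y$ be the total weight of map networks, with weight $x$ per non-pole vertex and $\hat y$ per edge. A rooted planar map with at least one edge consists of its root block, with a rooted planar map in each corner [Tut]. The root block is a loop, a bridge, or a map network with the root edge restored. Hence
$$\mu=1+\hat y\,(1+x+xy).$$
Substituting the formulas above gives $x=x(s)$ and $y=y(s)$, as in (1.1).

### 3.3. Labelled unicellular maps

A map is *unicellular* if it has one face. It is *labelled* if its vertices carry integers that differ by at most one along each edge.

**Lemma 3.1.** *On any closed surface, and for $E\ge1$, there are as many rooted labelled unicellular maps with $E$ edges and minimum label $1$ as there are rooted maps with $E$ edges and a distinguished vertex.*

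Indeed, by [CD, Thm. 3.2], there are twice as many pointed rooted bipartite quadrangulations with $E$ faces as there are maps of the first kind. By duality, the distinguished vertex is black in exactly half of them.

### 3.4. Dividing by an unknown probability

**Lemma 3.2.** *Given a coin with unknown success probability $q\ge3/4$, we can simulate a coin with success probability $1/(2q)$, using $O(1)$ flips and steps in expectation.*

*Proof.* Since $2(1-q)\le1/2$, the linear Bernoulli factory of [Hub] simulates a coin of probability $2(1-q)$ at constant expected cost. Choose $k\ge0$ with probability $2^{-k-1}$, flip $k$ such coins, and succeed if all of them succeed. The success probability is $\frac12\sum_k(1-q)^k=1/(2q)$. ∎

## 4. Proofs

### 4.1. Extracting the core

The following decomposition is the version with marks of that in [BGRW, CFGMN].

**Lemma 4.1.** *Every marked map on $S$ arises in exactly one way from a core on $S$ by replacing each unmarked edge with a map network, and then inserting a rooted planar map into each corner. The decomposition can be computed in linear time. Every core satisfies $e\le3v+3g+10$.*

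*Proof.* The punctured surface has a free fundamental group and its universal cover is a plane. In particular, a nontrivial deck transformation preserves no nonempty finite set. Each cycle of the lifted quadrangulation bounds a disc made of lifts of unmarked faces. Call it a *$k$-disc* if the cycle has length $k$.

If there are no 2-cycles, every lifted unmarked face is a 4-disc. Otherwise a vertex would repeat on its boundary, its sides would be identified in two adjacent pairs, and the face would close up to a sphere.

*Maximal discs.* Let $k=2$, or let $k=4$ and assume that there are no 2-cycles. Suppose that two $k$-discs $D,D'$ share a face and that neither contains the other. Then $\partial D'$ has an edge inside $D$ and an edge outside $D$.

If $k=2$, both vertices of $\partial D'$ therefore lie on $\partial D$. If $k=4$, the cycle $\partial D$ has no chords, so $\partial D'$ has a vertex strictly inside $D$ and one strictly outside. Its other two vertices lie on $\partial D$ and have the same colour, so they are opposite on both cycles. In either case the two boundaries consist of paths of length $k/2$ between the same two vertices. The union $D\cup D'$ is the $k$-disc between the outermost paths.

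It follows that a $k$-disc shares no face with a nontrivial translate of itself. Indeed, the two discs have equally many faces, so they would either coincide or share an opposite pair of vertices. A disc has only one opposite pair with given colours, so the translation would preserve a finite set. Thus $k$-discs have bounded area, each lies in a maximal one, and distinct maximal ones share no face. For $k=2$ they share no edge either.

Collapse every maximal 2-disc to an edge. This leaves no 2-cycles. Then empty every maximal 4-disc, after which every 4-cycle bounds a face. Both operations commute with deck transformations, so they produce a core on $S$. By Section 3.1, reversing them amounts to the stated substitutions.

Conversely, perform these substitutions in a core. Filling faces creates no 2-cycle. A maximal 4-disc of the result is a union of filled faces, so it is bounded by a 4-cycle of the core and is a single filled face. After edges are opened, every 2-cycle lies in one inserted 2-gon. Hence the inserted pieces are exactly the maximal discs, which proves uniqueness.

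*The edge bound.* In a core, a white vertex of degree one must touch a marked face, since unmarked faces lift to 4-discs. So must a white vertex of degree two, since otherwise its two faces would form a larger 4-disc. Thus at most eight faces of the core have degree less than three, and Euler's formula gives the bound.

*The algorithm.* Passing to the orientation double cover if necessary, assume that the surface is oriented. We use a tree–cotree decomposition [Epp]. Take a spanning tree of the quadrangulation. Among the duals of the remaining edges, take a spanning forest with one component for each marked face. The $O(1)$ leftover edges freely generate the fundamental group of the punctured surface.

Assign the identity to tree edges and the generators to leftover edges. Each forest edge cuts off a disc of unmarked faces, and receives the group element read along the rest of that disc's boundary. This word has bounded length, because the boundary passes each leftover edge at most twice. Let $\theta$ of an oriented forest edge be the number of faces cut off, with a sign indicating on which side they lie. Put $\theta=0$ on all other edges. These data can be computed from the leaves of the forest upwards in linear time.

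A closed walk lifts to a closed walk exactly when its word is trivial. The sum of $\theta$ around each unmarked face is one. So the sum of $\theta$ along a lifted cycle gives the enclosed area, and its sign tells which side is inside.

For $k=2$, list all edges, oriented from black to white. For $k=4$, recompute the data after the collapse, and list all non-backtracking walks $w_0w_1w_2$ with $\deg w_1\le\deg w_0$. Parallel edges now have distinct words of bounded length, so multiplicities are bounded. The graph therefore has bounded arboricity, and the list has linear length by the inequality of Chiba and Nishizeki [CN]:
$$\sum_{ww'}\min(\deg w,\deg w')\le2\cdot\text{arboricity}\cdot\#\text{edges}.$$
Every $k$-disc is bounded by lifts of two listed walks. For $k=4$, start them at a boundary vertex of largest degree.

Group the walks by their ends and their word, using radix sort. In each group with at least two walks, those with the extreme values of $\theta$ bound a disc containing all the others. These linearly many candidates include all maximal discs.

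Process the candidates in order of decreasing area. Skip a candidate if the face just inside its first edge has already been visited. Otherwise it is maximal, and we visit its interior by a search. Each face is visited at most once, so the total time is linear. ∎

### 4.2. Sampling maps

The next lemma is a randomized form of the bijections in [CMS, CD, Bet]. The level loops are due to Bettinelli [Bet]. We orient them by coin flips, which makes the linear running time immediate.

**Lemma 4.2.** *There is a randomized linear time procedure that turns a rooted labelled unicellular map $U$ with minimum label $1$ into a rooted map $M$ on the same surface, with a distinguished vertex $v_0$, such that:*

1. *the edges of $U$ correspond to the edges of $M$, with root edge corresponding to root edge;*
2. *the even and odd vertices of $U$ correspond, respectively, to the vertices of $M$ other than $v_0$ and to the faces of $M$;*
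3. *$\sum_U\mathbb P(U\mapsto(M,v_0))=1$ for every $(M,v_0)$ with at least one edge.*

*Proof.* Cut the surface along $U$ to obtain a polygon. For $\ell\ge1$, an *$\ell$-arc* is a maximal run of consecutive corners with labels greater than $\ell$. At each end it is flanked by a side with labels $\ell,\ell+1$. Each edge of $U$ with these labels has two such sides, so these edges link the arcs into disjoint cycles.

Orient each cycle by a fair coin. Each arc then has a head and a tail. Each edge with unequal labels has one side at a head and one at a tail.

Join every corner labelled $\ell+1$ to the corner labelled $\ell$ at the head of its $\ell$-arc. Join every corner labelled $1$ to a new vertex $v_0$, labelled $0$. Since arcs are nested or disjoint, these chords do not cross, and a stack finds them in linear time.

The chords cut the polygon into regions, each containing one side. Such a region is bounded by two chords if the side has equal labels, by one chord if it is at a head, and by three chords if it is at a tail. Deleting the edges of $U$ therefore leaves a bipartite quadrangulation with one face per edge of $U$. The labels are the distances from $v_0$. Colour the even vertices black, and let $M$ be the corresponding map. In each face, match the four flags of the deleted edge to the four sides by a fixed local rule. This transfers the root and proves 1 and 2.

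In any pointed bipartite quadrangulation, the distances around a face are $(\ell,\ell+1,\ell,\ell+1)$ or $(\ell-1,\ell,\ell+1,\ell)$. In the first case, join the midpoints of the two sides at each corner labelled $\ell$. In the second case, do so at the corners labelled $\ell-1$ and $\ell+1$. This gives disjoint closed curves. One circles $v_0$, and we call the others *level loops*.

In our construction a level loop crosses the chords of an arc from tail to head, then crosses the edge of $U$ at the head, and continues with the next arc. Thus oriented cycles of arcs correspond to oriented level loops.

The oriented loops determine $U$. In a face of the first kind, its edge is the diagonal between the corners labelled $\ell+1$. In a face of the second kind, its edge is parallel to the side labelled $\ell,\ell+1$ through which the loop enters.

We therefore have an injection from maps $U$ with oriented cycles to maps $(M,v_0)$ with oriented loops. It preserves the number $k$ of cycles. Give each such object the weight $2^{-k}$. By Lemma 3.1, the two sets have the same total weight for each number of edges. So the injection is onto, which proves 3. ∎

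**Lemma 4.3.** *Given $V\ge1$, we can propose in expected time $O(V)$ every marked map on $S$ with $V$ vertices with probability $c\,a^Vb^FV^{-\alpha}$, where $F$ is its number of faces.*

*Proof.* Consider marked labelled unicellular maps $U$, with labels taken modulo even shifts. Call even vertices black and odd vertices white, and put $N=V-1$. It suffices to propose each $U$ having $N$ black and $F$ white vertices with probability
$$c\,a^Nb^FV^{-\alpha-1}. \tag{4.1}$$
We then fail unless the minimum label is odd, shift it to $1$, and apply Lemma 4.2. Forgetting $v_0$ contributes a factor $V$.

Below we obtain a probability that is at least (4.1). Its exact value is an explicit product, computable in time proportional to the length of the run, so thinning completes the proof.

*Clusters.* A *cluster* is a plane tree of white vertices with equal labels, whose vertices may also have black children, called *slots*, with labels differing by $\pm1$. Give weight $b$ to each white vertex and weight $u\in[P/2,P]$ to each slot. The total weight $Q(u)$ is the smaller root of
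$$Q(u)\,(1-Q(u)-2u)=b,$$
and $Q(P)=Q$.

To draw a cluster in proportion to its weight, let each white vertex draw child letters $0,+,-$ with probabilities $Q(u),u,u$, stopping with the remaining probability. The mean number of white children is $Q(u)^2/b\le1/(1+2s)<1$. So the expected time is constant. Put
$$\varepsilon=\frac1{4\sqrt V},\qquad u_1=(1-\varepsilon)P,\qquad u_2=(1-2\varepsilon)P.$$

*Schemes.* We decompose $U$ in the manner of [CMS]. Repeatedly delete leaves whose edge is unmarked, and call the result the *frame*. The map $U$ consists of its frame with a labelled plane tree in each corner. Suppress the frame vertices of degree two that meet no marked edge. This gives the *scheme*, whose unmarked edges stand for chains in the frame.

A scheme has cycle rank $g$. Choose a spanning tree containing a maximal forest of marked edges. Contract each of the $k\le4$ components formed by marked edges to a point, and let $k_3$ be the number of other vertices. These have degree at least three. Unless only one vertex is left, counting degrees gives
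$$3k_3+k\le2(k+k_3-1+g).$$
Hence there are $k+k_3-1\le5+2g$ unmarked tree edges, and at most $g$ unmarked non-tree edges. In particular there are finitely many schemes. Choose one uniformly, and choose the label of its root vertex uniformly from $\{0,1\}$.

*Chains.* Give the internal vertices of chains the weights $\omega_\bullet=u_1^2/a$ and $\omega_\circ=Q(u_1)^2/b$, according to colour. Write $\bar\omega=\omega/(1-\omega)$. At $u=P$ these weights would be $s/(2+s)$ and $1/(1+2s)$. Therefore
$$\lambda:=\sqrt{\bar\omega_\bullet\bar\omega_\circ}\le(1-\varepsilon)/2.$$

The label sequence of a chain, including its ends, has some number $\kappa\le2V$ of steps $\pm1$. They separate $\kappa+1$ constant runs of alternating colours. Given these steps, draw each run length $i\ge1$ with probability $\omega^i/\bar\omega$, where $\omega$ is the weight of the run's colour. Fail if the chain has no edge. A given chain then has conditional probability at least $c\lambda^{-\kappa}$ times its weight.

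Traverse the spanning tree from the root. For a marked tree edge, choose the label difference uniformly from $\{-1,0,1\}$. For an unmarked tree edge, choose $\kappa$ with probability $\varepsilon(2\lambda)^\kappa$ and choose the signs independently and uniformly. Each chain has probability at least $c\varepsilon$ times its weight.

Both end labels of every non-tree edge are now known. For a marked one, fail if they differ by more than one. For an unmarked one, choose $\kappa$ with probability
$$c\,\varepsilon^{1/2}(\kappa+1)^{-1/2}(2\lambda)^\kappa.$$
Then choose the signs uniformly among the sequences with the required sum, failing if there are none. There are at most $2^\kappa/\sqrt{\kappa+1}$ such sequences. So each chain has probability at least $c\varepsilon^{1/2}$ times its weight. In both choices of $\kappa$ the probabilities sum to at most one, and we fail with the leftover probability.

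Fail if the frame has more than $N$ black vertices. Otherwise attach to each white corner, by its root, a cluster drawn with $u=u_1$. Regard each black corner as one further slot. Let $r$ be the total number of slots and $F_1$ the number of white vertices so far. Let $d$ be the number of black corners of the frame minus its number of black vertices. The structure built so far has probability at least
$$c\,\varepsilon^{5+5g/2}\,a^{-d}\,b^{F_1}\,u_1^{\,r}. \tag{4.2}$$

If $r=0$, we are done when $N=0$, and we fail otherwise. If $r\ge1$, the slots must be filled by an ordered forest of $r$ black-rooted trees having $N'=N+d$ black vertices, roots included. Fail if $N'<r$. Otherwise $V/2\le N'\le CV$.

*The forest.* Let $u=u_2$. A *bundle* is a black vertex with a word of child letters $0,+,-$, and a cluster for each letter $\pm$. Its slots are its letters $0$ and the slots of its clusters. A free bundle draws the letters with probabilities $u,Q(u),Q(u)$, stops with the remaining probability, and draws independent clusters.

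Put $\hat a(u)=u(1-u-2Q(u))$. A given sequence of $N'$ free bundles with $N'-r$ slots and $F_2$ white vertices has probability
$$\hat a(u)^{N'}u^{-r}b^{F_2}. \tag{4.3}$$
We have $\hat a(P)=a$. Also $Q'(P)=1/s$, which gives $\hat a'(P)=0$. Thus $\hat a(u_2)=a(1+O(1/V))$. As $\hat a(u_2)\ge c$, it follows that $\hat a(u_2)^{N'}\ge c\,a^{N'}$.

Generate $N'$ free bundles with all black letters $0$ omitted. Let $H\ge N'$ count the remaining black letters and the stops. Exactly one number $Y$ of letters $0$ brings the number of slots to $N'-r$. Fail if $Y<0$. Otherwise insert $Y$ letters $0$ uniformly, in one of the $\binom{H+Y-1}{Y}$ possible ways. Compared with (4.3), this divides the probability of each sequence by
$$\binom{H+Y-1}{Y}u^Y(1-u)^H\le\frac{C}{\sqrt H}.$$
Here we used the standard bound on the largest negative binomial probability.

By the cycle lemma, exactly $r$ of the $N'$ cyclic shifts of the sequence are depth-first listings of a forest. Choose one uniformly. This multiplies the probability by $N'/r$, so a given forest has probability at least
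$$c\,V^{3/2}\,r^{-1}\,a^{N'}\,u_2^{-r}\,b^{F_2}.$$
Multiply this by (4.2), and use $(u_1/u_2)^r\ge(1+\varepsilon)^r\ge\varepsilon r$. Each $U$ has probability at least
$$c\,\varepsilon^{6+5g/2}\,V^{3/2}a^Nb^F\ge c\,a^Nb^FV^{-\alpha-1}.$$
We drew $O(V)$ runs, letters and clusters in expectation, each at constant expected cost. ∎

**Lemma 4.4.** *A Boltzmann map can be generated in constant expected time. It has $k$ vertices with probability $O(k^{-5/2})$.*

*Proof.* Choose $V$ with probability proportional to $V^{-5/2}$, and run Lemma 4.3 on the sphere. This has constant expected cost. After forgetting the last three marks, a rooted map with $E\ge4$ edges is proposed with probability
$$c\,a^Vb^F\,\frac{(E-1)(E-2)(E-3)}{V^3}.$$
Since $V\le E+1$, we may thin this to $c\,a^Vb^F$. Propose the finitely many smaller maps from a table, with the same constant, and repeat until success. The success probability is bounded below, which gives both claims. ∎

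### 4.3. Proof of Lemma 2.1

By Lemma 4.1, Section 3.2 and Euler's formula, the marked maps with a given core have total weight
$$\sum a^Vb^F=b^{2-g}\,\hat y^{4}\,x^vy^{e-4}. \tag{4.4}$$
Under this weight the inserted pieces are independent. The number of vertices is therefore distributed as
$$\mathsf V(v,e)=v+X_1+\dots+X_{e-4}+X'_1+\dots+X'_8,$$
with independent summands. Here $X_i'$ counts the non-root vertices of a Boltzmann map. The variable $X_i$ counts the non-pole vertices of a weighted random map network, together with the non-root vertices of two Boltzmann maps for each of its edges.

To generate $X_i$, draw a Boltzmann map conditioned on its root block having at least two edges. This event has probability bounded below. Discard the maps in two fixed corners of the root block, and count the remaining vertices other than the ends of the root edge.

By Lemma 4.4, all summands can be generated in constant expected time and have tails $O(k^{-3/2})$. Hence $\mathsf V(v,e)$ can be generated in expected time $O(m)$. Truncating the summands at a large multiple of $m^{2/3}$ and applying Chebyshev's inequality shows that it deviates from its mean by $O(m^{2/3})$ in probability, uniformly for $e\le Lm$.

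Let $\mathsf V_*$ be an independent copy of $\mathsf V(v_*,e_*)$. For $(v,e)$ in the window, the two means differ by $O(W)$ and are $O(m)$. So for a large constant $C_1$,
$$q(v,e):=\mathbb P\big(|\mathsf V(v,e)-\mathsf V_*|\le\lceil C_1W\rceil,\ \mathsf V(v,e)\le C_1m\big)\ge\tfrac34.$$

The procedure is as follows. Draw $\mathsf V_*$, and choose $V$ uniformly among the integers within distance $\lceil C_1W\rceil$ of it. Fail unless $m\le V\le C_1m$. Run Lemma 4.3, thinned to the probabilities $c\,a^Vb^Fm^{-\alpha}$. Extract the core, and fail unless it lies in the window.

Since $\mathsf V(v,e)\ge v\ge m$, equation (4.4) shows that a core in the window is obtained with probability
$$\frac{c\,m^{-\alpha}}{2\lceil C_1W\rceil+1}\cdot b^{2-g}\hat y^4x^vy^{e-4}\cdot q(v,e).$$
We can flip a fresh coin of probability $q(v,e)$ in expected time $O(m)$. Using Lemma 3.2, keep the core with probability $1/(2q(v,e))$. All remaining factors are explicit, and thinning gives $c\,x^vy^e/(Wm^\alpha)$. ∎

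### 4.4. Proof of Theorem 1.3

*The algorithm is well defined.* Both $\pi$ and $\nu$ have total mass at most one if their constants are small enough.

Take $(v,e),(v',e')\in Z$ with $v\le v'$. If $e'<e$, the last condition defining $Z$ gives
$$(v'-v)+\beta(e-e')<W.$$
If $e'\ge e$, then $v'-v\le t(v,e)-t(v',e')<T\le W$, because every $A_i$ has positive size. In that case $\beta(e'-e)<2W$. Since $\beta>1/3$, all of $Z$ lies in the window of Lemma 2.1.

We next bound the two fractions in (2.1). By (B), we have $p_t\le CT^{-5/2}$ and $\phi_T\le\exp(-cT^{-3/2})$. Also $m/2\le v-1<2m$ and $\alpha\ge1/2$. Hence
$$(m/n)^\alpha Wvp_t\phi_T^{\,v-1}\le C(m/n)^{1/2}\max(z,1)\,z^{-5/2}\exp(-cz^{-3/2})\le C\pi(m,T).$$
For the second fraction, Taylor expansion and $m(s-s_0)^2=O(1)$ give
$$\log\frac{x(s)^vy(s)^e}{x_0^vy_0^e}=(s-s_0)(\log x)'(s_0)\,(v-\beta e)+O(1).$$
By the choice of sign and $W\ge m^{1/2}$, this is at least $c|j|-C$. So the second fraction is bounded too, and (2.1) is at most one for a small enough constant.

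*The distribution.* Fix an enriched core of size $n$. It determines $m,T,j$, the vertex chosen in Step 4, and all the decorations that are used. Given these decorations, its pair $(v,e)$ belongs to $Z$. The unused decorations may affect $(v_*,e_*)$, but they do not affect the probability in Lemma 2.1.

A uniform object of size $t$ has its Boltzmann probability divided by $p_t$. Each of the other $v-1$ vertex decorations has its Boltzmann probability divided by $\phi_T$. Thus Steps 1–4 produce the given enriched core with probability
$$\pi(m,T)\,\nu(j)\cdot\frac{c\,x(s)^vy(s)^e}{Wm^\alpha}\cdot\frac1{v\,p_t\,\phi_T^{\,v-1}}\cdot\frac{\rho^n}{n!\,x_0^vy_0^{e-4}}.$$
Multiplying by (2.1) gives $c\rho^n/(n!\,n^\alpha)$.

*The running time.* Step 2 takes expected time $O(m)$, by (D) and $\phi_T\ge p_1>0$. The function $t(v,e)$ is nonincreasing in both arguments. So the admissible values of $e$ form an interval for each $v$, and one sweep finds these intervals in time $O(m)$. Lemma 2.1 takes expected time $O(m)$.

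By (C), Step 5 takes $O(n+T^{5/4})$ steps. Summing geometric series gives
$$\sum_{m,T}\pi(m,T)\,T^{5/4}=O(n^{5/6}),\qquad \mathbb E[t]\le\sum_{m,T}\pi(m,T)\,2T=O(n^{2/3}).$$
Finally, $t<n$ because $v\ge2$. ∎

## 5. Main Applications

Let $g_n(S)$ count the graphs on $[n]$ that embed in $S$, and let $c_n(S)$ count the connected ones. By [CFGMN, Thms. 1.1 and 1.2],
$$g_n(S)\sim c\,n^{5g/4-7/2}\rho^{-n}n!, \tag{5.1}$$
where $\rho^{-1}\approx27.23$ is the growth constant of planar graphs [GN].

### 5.1. Reduction to connected graphs

The next lemma is an algorithmic form of the double counting argument for bridges in [MSW].

**Lemma 5.1.** *We have $c_n(S)\ge\exp(-2)\,g_n(S)$. A uniform graph embeddable in $S$ can be generated from an expected $O(1)$ uniform connected ones, in $O(n)$ further expected steps.*

*Proof.* Embeddability in $S$ is preserved by deleting edges and by adding an edge between two components [McD]. Take a uniform connected graph, and pad the list of its bridges with dummies to length $n-1$. Select each entry independently with probability $q=2/(n+2)$. Fail if a dummy is selected, and otherwise delete the selected bridges.

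A graph with components of sizes $n_1,\dots,n_k$ can be made connected by $k-1$ edges in $n^{k-2}\prod_i n_i$ ways. It is therefore proposed with probability
$$\frac{(1-q)^{n-1}}{c_n(S)}\cdot\frac{2^{k-1}\prod_i n_i}{n}.$$
The last factor is at least one, so thinning removes it. The procedure then succeeds with probability $(1-q)^{n-1}g_n(S)/c_n(S)$. This number is at most one, and $(1-q)^{n-1}\ge\exp(-2)$. Both claims follow. ∎

### 5.2. Planar decorations

Let $\mathcal A$ be the class of vertex-rooted connected planar graphs. A *network* is a graph with two unlabelled poles that becomes a 2-connected planar multigraph when an edge between the poles is added. The single edge counts as a network. Let $\mathcal B$ consist of networks with an $\mathcal A$-object attached by its root at each non-pole vertex.

Write $D(x)$ for the generating function of networks, and $G_2(x)$ for that of 2-connected planar graphs, including the single edge. Then
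$$\mathcal B(z)=D(\mathcal A(z)),\qquad \mathcal A(z)=z\exp\big(G_2'(\mathcal A(z))\big).$$

**Lemma 5.2.** *The triple $(\mathcal A,\mathcal B,\rho)$ is tame.*

*Proof.* By [BGW] and [GN, Lem. 4 and Sec. 4], there is $\tau\in(0,1)$ such that
$$\mathcal A(\rho)=\frac{(1+3\tau)(1-\tau)^3}{16\tau^3},\qquad D(\mathcal A(\rho))=\frac{3\tau^2}{(1-\tau)(1+3\tau)},$$
and $D'(\mathcal A(\rho))<\infty$. Substituting $s_0=(1-\tau)/(2\tau)$ into (1.1) gives (A). The number of connected planar graphs on $[t]$ is asymptotic to $c\,t^{-7/2}\rho^{-t}t!$ by [GN], which gives (B).

For (C), by [GN, Lem. 3], the series $D$ and two auxiliary series $U_1,U_2$ satisfy
$$U_1=xD(1+U_2)^2,\qquad U_2=D(1+U_1)^2,$$
$$\log\frac{1+D}2=\frac{xD^2}{1+xD}+\frac D2\left(\frac1{1+xD}+\frac1{1+D}-1-\frac{(1+U_1)^2(1+U_2)^2}{(1+U_1+U_2)^3}\right).$$
At $x=0$ the solution is $(D,U_1,U_2)=(1,0,1)$. It is nondegenerate, since elimination there leaves $\log\frac{1+D}{2}=0$. Newton iteration therefore computes $t$ coefficients in $t(\log t)^{O(1)}$ steps.

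By [GN, Lem. 5], $G_2$ is an explicit expression in $x,D,U_1$ involving only rational functions and logarithms. So the same bound holds for $x\exp(-G_2'(x))$. Its compositional inverse is $\mathcal A$, and reversion also takes $t(\log t)^{O(1)}$ steps [BK, KL].

For (D) we follow the construction in [Fus], and check that it has finite expected cost at $\rho$ itself. Draw a Boltzmann map with $s=s_0$. With positive probability, its root block arises from a rooted 3-connected map by substituting map networks for the non-root edges. This 3-connected map can be found in linear time [HT]. By Section 3.2, its law is proportional to $x_0^vy_0^e$. By Whitney's uniqueness theorem, uniform labelling now gives a Boltzmann sampler for edge-rooted 3-connected planar graphs with parameters $(x_0,y_0)$. Its expected cost is constant by Lemma 4.4.

Since $y_0=D(x_0)$, the decomposition of networks into series, parallel and 3-connected compositions gives a Boltzmann sampler for networks at $x_0$, by the rules of [DFLS]. Its number of recursive calls is linear in the number of edges produced. This has finite mean because $D'(x_0)<\infty$. By Wald's identity, the expected cost is finite.

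Next, draw a network, or with probability $1/(1+y_0)$ take two isolated poles. Add the edge between the poles if it is absent. Every block with an oriented root edge arises in two ways, so the result is a Boltzmann edge-rooted block. If it has $v$ vertices and $e$ edges, accept it with probability $v/(2e)\ge1/6$, and root it at a uniform vertex. This is a Boltzmann sampler for $G_2'$ at $x_0$.

The block equation now gives $\Gamma\mathcal A$. The number of calls is linear in the output size, which has finite mean by (B). Substitution into a network gives $\Gamma\mathcal B$, again at finite expected cost. ∎

### 5.3. Connected graphs on a surface

An enriched core for these classes defines a connected multigraph with four numbered edges. To obtain it, identify each core vertex with the root of its decoration, and replace each unmarked edge by its decoration.

Conversely, let $G$ be a connected graph on $[n]$ that embeds in $S$, and let $\mathbf e$ be an ordered quadruple of distinct edges. Mohar's deterministic algorithm [Moh] tests embeddability in a fixed surface in linear time, and returns an embedding if one exists. Run it on the sorted adjacency lists of $G$. The resulting rotation system, with its edge signatures, describes a map on a surface of Euler genus at most $g$. Mark the edges $\mathbf e$, choose a root flag on the first by a fixed rule, and apply Lemma 4.1.

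At each core vertex, the maps inserted into its corners together form an $\mathcal A$-object. On each unmarked core edge, the map network and the maps inserted at its non-pole vertices form a $\mathcal B$-object. The core has at least two vertices, since the marked edges are not loops.

We have thus computed in linear time an enriched core $\operatorname{can}(G,\mathbf e)$ that defines $(G,\mathbf e)$. The pair may have other representations, but we never need to count them. Write $(k)_4=k(k-1)(k-2)(k-3)$.

**Algorithm 5.3.** (Uniform connected graph on $[n]$ embeddable in $S$.) For $n$ below a constant $n_0\ge5$, use a table. Otherwise repeat the following until success.

1. Choose uniformly one of the finitely many surfaces of Euler genus at most $g$, and run Algorithm 2.2 on it. Thin so that every enriched core on every such surface has the same probability $c\rho^n/(n!\,n^{\alpha(S)})$. Answer the call in Step 4 by running the present algorithm for the sphere and choosing a uniform root vertex.
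2. Let $(G,\mathbf e)$ be the resulting multigraph with its numbered edges. Fail unless $G$ is simple and embeds in $S$.
3. Fail unless the proposed enriched core equals $\operatorname{can}(G,\mathbf e)$.
4. Return $G$ with probability $(n-1)_4/(|E(G)|)_4$.

*Proof of Theorem 1.1.* The recursive call has size less than $n$, so by induction we may assume that its answer is uniform. By Theorem 1.3 and Lemma 5.2, every pair $(G,\mathbf e)$ then passes Step 3 with the same probability. A connected graph has at least $n-1$ edges, so Step 4 is well defined. Summing over $\mathbf e$, one trial returns each connected graph embeddable in $S$ with probability
$$c\,(n-1)_4\,\frac{\rho^n}{n!\,n^{\alpha}}.$$
The output is therefore uniform. By (5.1) and Lemma 5.1, a trial succeeds with probability at least
$$c\,n^{5g/4-7/2}\cdot n^4\cdot n^{-1/2-5g/4}=c.$$

Apart from the recursive call, a trial takes expected time $O(n)$. In particular, the comparison in Step 3 takes linear time, because cores are rooted and decorations are labelled.

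Let $\Lambda(n)$ be the expected running time for the sphere. If $\Lambda(t)\le Kt$ for all $t<n$, then Theorem 1.3 and Wald's identity give
$$\Lambda(n)\le Cn+CKn^{2/3},$$
with $C$ independent of $K$. Choose $n_0$ so that $Cn_0^{-1/3}\le1/2$, and then $K\ge2C$ large enough for the sizes below $n_0$. Induction gives $\Lambda(n)\le Kn$ for all $n$.

On any other surface, the expected time is consequently $O(n)+O(Kn^{2/3})=O(n)$. Lemma 5.1 extends the result to graphs that need not be connected. ∎

### 5.4. Further examples

By (5.1), almost all graphs embeddable in the orientable surface of genus $h\ge1$ have genus exactly $h$. Rejecting the others with Mohar's algorithm gives an expected linear time sampler for graphs of orientable genus exactly $h$, for every $n$ for which such graphs exist. The same argument applies to non-orientable genus and to connected graphs.

## References

[AD] R. Arratia, S. DeSalvo. Probabilistic divide-and-conquer: a new exact simulation method, with integer partitions as an example. *Combin. Probab. Comput.* 25 (2016).

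[Arq] D. Arquès. Relations fonctionnelles et dénombrement des cartes pointées sur le tore. *J. Combin. Theory B* 43 (1987).

[BD] O. Bodini, F. Durand. Entropic sampling of exact-size context-free trees in linear time. arXiv:2612.02661.

[Bet] J. Bettinelli. A bijection for nonorientable general maps. arXiv:1512.02208.

[BFSS] C. Banderier, P. Flajolet, G. Schaeffer, M. Soria. Random maps, coalescing saddles, singularity analysis, and Airy phenomena. *Random Structures Algorithms* 19 (2001).

[BG] E. Bender, Z. Gao. Asymptotic enumeration of labelled graphs by genus. *Electron. J. Combin.* 18 (2011).

[BGK] M. Bodirsky, C. Gröpl, M. Kang. Generating labeled planar graphs uniformly at random. *Theoret. Comput. Sci.* 379 (2007).

[BGRW] E. Bender, Z. Gao, B. Richmond, N. Wormald. Asymptotic properties of rooted 3-connected maps on surfaces. *J. Austral. Math. Soc. A* 60 (1996).

[BGW] E. Bender, Z. Gao, N. Wormald. The number of labeled 2-connected planar graphs. *Electron. J. Combin.* 9 (2002).

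[BK] R. Brent, H. T. Kung. Fast algorithms for manipulating formal power series. *J. ACM* 25 (1978).

[CD] G. Chapuy, M. Dołęga. A bijection for rooted maps on general surfaces. arXiv:1501.06942.

[CFGMN] G. Chapuy, É. Fusy, O. Giménez, B. Mohar, M. Noy. Asymptotic enumeration and limit laws for graphs of fixed genus. arXiv:1001.3628.

[CMS] G. Chapuy, M. Marcus, G. Schaeffer. A bijection for rooted maps on orientable surfaces. *SIAM J. Discrete Math.* 23 (2009).

[CN] N. Chiba, T. Nishizeki. Arboricity and subgraph listing algorithms. *SIAM J. Comput.* 14 (1985).

[Dev] L. Devroye. Simulating size-constrained Galton–Watson trees. *SIAM J. Comput.* 41 (2012).

[DFLS] P. Duchon, P. Flajolet, G. Louchard, G. Schaeffer. Boltzmann samplers for the random generation of combinatorial structures. *Combin. Probab. Comput.* 13 (2004).

[DVW] A. Denise, M. Vasconcellos, D. Welsh. The random planar graph. *Congr. Numer.* 113 (1996).

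[Epp] D. Eppstein. Dynamic generators of topologically embedded graphs. *SODA* (2003).

[FP] É. Fusy, C. Pivoteau. Leap generators for composition schemes. arXiv:2605.06471.

[Fus] É. Fusy. Uniform random sampling of planar graphs in linear time. *Random Structures Algorithms* 35 (2009).

[GN] O. Giménez, M. Noy. Asymptotic enumeration and limit laws of planar graphs. arXiv:math/0501269.

[HT] J. Hopcroft, R. Tarjan. Dividing a graph into triconnected components. *SIAM J. Comput.* 2 (1973).

[Hub] M. Huber. Nearly optimal Bernoulli factories for linear functions. arXiv:1308.1562.

[KL] Y. Kinoshita, B. Li. Power series composition in near-linear time. arXiv:2404.05177.

[McD] C. McDiarmid. Random graphs on surfaces. *J. Combin. Theory B* 98 (2008).

[Moh] B. Mohar. A linear time algorithm for embedding graphs in an arbitrary surface. *SIAM J. Discrete Math.* 12 (1999).

[MSW] C. McDiarmid, A. Steger, D. Welsh. Random planar graphs. *J. Combin. Theory B* 93 (2005).

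[NW] A. Nijenhuis, H. Wilf. *Combinatorial Algorithms*. Academic Press, 1978.

[PRS] K. Panagiotou, L. Ramzews, B. Stufler. Exact-size sampling of enriched trees in linear time. arXiv:2110.11472.

[Sch] G. Schaeffer. Random sampling of large planar maps and convex polyhedra. *STOC* (1999).

[Spo] A. Sportiello. Boltzmann sampling of irreducible context-free structures in linear time. arXiv:2105.12881.

[Stu] B. Stufler. Linear time sampling of Pólya trees. arXiv:2606.23439.

[Tut] W. T. Tutte. A census of planar maps. *Canad. J. Math.* 15 (1963).
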